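# A short proof of the Fumagalli–Shareshian theorem on truncated Quillen complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a noncyclic finite $p$-group, with $p$ odd. Fumagalli and Shareshian proved that the poset of elementary abelian subgroups of $P$ of rank at least two is homotopy equivalent to the wedge of the corresponding posets of certain extraspecial subgroups. We give a short, self-contained proof: both sides satisfy the same recursion.

## 1. Introduction

Throughout, $p$ is an odd prime and all groups are finite. We identify a poset with its order complex. An empty wedge is a point.

For a $p$-group $P$, let $\mathcal A_{\ge2}(P)$ be the poset of elementary abelian subgroups of order at least $p^2$. Let $\mathcal E(P)$ be the set of extraspecial subgroups $X\le P$ of exponent $p$ such that $\Omega_1(C_P(X))=Z(X)$.

**Theorem** (Fumagalli–Shareshian [FS, Theorem 1.4]). *If $P$ is a noncyclic $p$-group, then*
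$$\mathcal A_{\ge2}(P)\ \simeq\ \bigvee_{X\in\mathcal E(P)}\mathcal A_{\ge2}(X).$$

**Previous work.** Bouc and Thévenaz [BT] proved, for every prime, that $\mathcal A_{\ge2}(P)$ has the homotopy type of a wedge of spheres. They used a recursion over centralizers. Bornand [Bo] studied groups with cyclic derived subgroup, and in particular counted the spheres for extraspecial groups of exponent $p$. The Theorem reduces the count for every $p$-group of odd order to that case.

The only proof of the Theorem that I know of is the original one. It covers the complex by subcomplexes indexed by the subgroups that are maximal subject to having exponent $p$ and being abelian modulo a fixed central subgroup of order $p$. It describes these subgroups in central products [FS, Lemma 3.1] and identifies the extraspecial ones [FS, Lemma 3.5]. A case analysis then shows that no intersection of two or more of them is extraspecial [FS, Lemma 3.7], and a gluing lemma [FS, Lemma 2.1] finishes the proof.

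**What is new.** We observe that the set $\mathcal E(P)$ itself obeys the Bouc–Thévenaz recursion (Lemma 3(b)). The Theorem then follows by interchanging two wedge signs. This eliminates the covering, the maximal subgroups, the analysis of their intersections and the gluing lemma. Groups with noncyclic centre need no separate treatment, and the same recursion gives the number of spheres.

Lemma 1 is classical (cf. [Go, Theorem 5.4.10]). Lemma 2 is the recursion from the proof of [BT, Theorem 14.1]. Lemma 3(a) is implicit in [FS, Lemmas 3.5 and 3.6]. All are proved here, and no result of [BT], [Bo] or [FS] is assumed.

**Standard facts.** From topology we use the following.

- Order-preserving maps $f,g$ with $f\le g$ are homotopic [Qu, 1.3].
- Collapsing a contractible subcomplex is a homotopy equivalence [Ha, Proposition 0.17].
- Up to homotopy, the unreduced suspension $\Sigma$ distributes over wedges.

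As usual, $S^{-1}=\varnothing$ and $\Sigma\varnothing=S^0$.

If the derived subgroup of a group $K$ lies in a central subgroup of order $p$, then $[x,y]$ is multiplicative in each variable. Since $p$ is odd, we also have
$$(xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^py^p\qquad(x,y\in K).\tag{1}$$

## 2. Setup

**Lemma 1.** *Let $P$ be a noncyclic $p$-group and $Z$ a central subgroup of order $p$. Then $Z$ lies in a normal elementary abelian subgroup $N$ of order $p^2$.*

*Proof.* If $P/Z$ is cyclic, then $P$ is abelian and the claim is clear. Otherwise, by induction on the order, $P/Z$ has a normal subgroup $D/Z\cong C_p\times C_p$. By (1), $x\mapsto x^p$ is a homomorphism $D\to Z$. Its kernel $W$ is normal in $P$, contains $Z$, and has order at least $p^2$. Take $N/Z$ of order $p$ in $(W/Z)\cap Z(P/Z)$. ∎

Fix $P$, $Z$ and $N$ as in Lemma 1. For $Z\le K\le P$, let $\mathcal A(K)$ be the poset of elementary abelian subgroups of $K$ that properly contain $Z$. The map $A\mapsto AZ\ge A$ shows that the inclusion $\mathcal A(K)\subseteq\mathcal A_{\ge2}(K)$ is a homotopy equivalence. We may therefore work with $\mathcal A$.

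To allow cyclic groups in the induction, put
$$\mathcal X(K)=\{X:\ Z\le X\le K,\ \ X\text{ has exponent }p,\ \ [X,X]\le Z,\ \ \Omega_1(C_K(X))=Z\}.$$
Then
$$\mathcal X(K)=\begin{cases}\{Z\}&\text{if $K$ is cyclic,}\\ \mathcal E(K)&\text{otherwise.}\end{cases}\tag{2}$$
The cyclic case is clear, so let $K$ be noncyclic. If $X\in\mathcal X(K)$, then $Z\le Z(X)\le\Omega_1(C_K(X))=Z$. Also $X\ne Z$, because $\Omega_1(K)\neq Z$ by Lemma 1. So $X\in\mathcal E(K)$. Conversely, if $X\in\mathcal E(K)$, then $Z\le\Omega_1(C_K(X))=Z(X)$. Hence $Z=Z(X)$ and $X\in\mathcal X(K)$.

Write $N=Z\times\langle a\rangle$ and $M=C_P(N)$. The normal subgroup $N/Z$ of $P/Z$ has order $p$, so it is central. Hence $g\mapsto[a,g]$ is a homomorphism $P\to Z$ with kernel $M$, and $|P:M|\le p$. For $N\le K\le P$, put
$$\mathcal F(K)=\{F\in\mathcal A(K):\ F\cap M=Z\}.$$
Its members are the groups $F=Z\times\langle b\rangle$ with $b\in K\setminus M$ of order $p$. For each such $F$, the group $NF$ is nonabelian of order $p^3$. Its centre and derived subgroup are $Z$, and it has exponent $p$ by (1).

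## 3. The two recursions

**Lemma 2** (Bouc–Thévenaz). *If $N\le K\le P$, then*
$$\mathcal A(K)\ \simeq\ \bigvee_{F\in\mathcal F(K)}\Sigma\,\mathcal A(C_K(NF)).$$

*Proof.* The subposet $\mathcal B=\mathcal A(K)\setminus\mathcal F(K)$ is contractible, by the following chain of order-preserving self-maps:
$$A\ \ge\ A\cap M\ \le\ (A\cap M)N\ \ge\ N.$$
The members of $\mathcal F(K)$ are minimal in $\mathcal A(K)$. So $\mathcal A(K)$ is obtained from $\mathcal B$ by attaching, for each $F\in\mathcal F(K)$, a cone with apex $F$ and base $\mathcal A(K)_{>F}\subseteq\mathcal B$. Collapsing $\mathcal B$ gives
$$\mathcal A(K)\simeq\bigvee_{F\in\mathcal F(K)}\Sigma\bigl(\mathcal A(K)_{>F}\bigr).$$

Finally, $A\mapsto A\cap M$ is an isomorphism $\mathcal A(K)_{>F}\to\mathcal A(C_K(NF))$, with inverse $B\mapsto BF$. Indeed, $A\cap M$ has index $p$ in $A$ and does not contain $F$, so $(A\cap M)F=A$. In the other direction, $BF\cap M=B(F\cap M)=B$. ∎

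**Lemma 3.**

(a) *Every $X\in\mathcal X(P)$ contains $N$.*

(b) *For each $F\in\mathcal F(P)$, the map $X\mapsto C_X(NF)$ is a bijection*
$$\{X\in\mathcal X(P):F\le X\}\ \longrightarrow\ \mathcal X(C_P(NF)).$$
*Moreover, $|X:C_X(NF)|=p^2$ for every such $X$.*

*Proof.* (a) Since $Z(X)=Z$, commutation is a nondegenerate bilinear form on the $\mathbb F_p$-space $X/Z$. The map $x\mapsto[a,x]$ induces a linear functional on this space. So some $u\in X$ satisfies $[u,x]=[a,x]$ for all $x\in X$. The group $XN/Z$ is abelian, so $au^{-1}$ centralizes $X$, and $(au^{-1})^p=1$ by (1). Thus $au^{-1}\in\Omega_1(C_P(X))=Z$, and $a\in X$.

(b) Write $F=Z\times\langle b\rangle$, $H=NF$ and $C=C_P(H)$. For any subgroup $Y$ with $Z\le Y\le C$, we have
$$C_{HY}(H)=Z(H)Y=Y\qquad\text{and}\qquad C_P(HY)=C_C(Y).$$
Since $H$ and $Y$ commute, $HY$ has exponent $p$ and derived subgroup in $Z$ if and only if $Y$ does. Therefore $HY\in\mathcal X(P)$ if and only if $Y\in\mathcal X(C)$.

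It remains to show that each $X\in\mathcal X(P)$ containing $F$ has the form $HY$. By (a), $H\le X$. The homomorphism
$$X\to Z\times Z,\qquad x\mapsto([a,x],[b,x]),$$
has kernel $C_X(H)$. Its restriction to $H$ has kernel $Z$, so that restriction is already onto. Hence $X=HC_X(H)$ and $|X:C_X(H)|=p^2$. ∎

## 4. Proof of the Theorem

We use induction on $|P|$. Let $F\in\mathcal F(P)$ and $C=C_P(NF)$. Then $C<P$, because $NF$ is nonabelian. We have
$$\Sigma\mathcal A(C)\simeq\bigvee_{Y\in\mathcal X(C)}\Sigma\mathcal A(Y).\tag{3}$$
If $C$ is noncyclic, this follows from (2) by suspending the induction hypothesis. If $C$ is cyclic, both sides are $\Sigma\varnothing$. Therefore
$$
\begin{aligned}
\mathcal A(P)
&\simeq\bigvee_{F\in\mathcal F(P)}\Sigma\mathcal A(C_P(NF))
&&\text{by Lemma 2}\\
&\simeq\bigvee_{F\in\mathcal F(P)}\ \ \bigvee_{Y\in\mathcal X(C_P(NF))}\Sigma\mathcal A(Y)
&&\text{by (3)}\\
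&=\bigvee_{X\in\mathcal X(P)}\ \ \bigvee_{F\in\mathcal F(X)}\Sigma\mathcal A(C_X(NF))
&&\text{by Lemma 3}\\
&\simeq\bigvee_{X\in\mathcal X(P)}\mathcal A(X)
&&\text{by Lemma 2, as }N\le X.
\end{aligned}
$$
Since $\mathcal X(P)=\mathcal E(P)$, this is the Theorem. ∎

The choice of base points does not affect these wedges, because every summand is connected or discrete. This is clear for a suspension. For $\mathcal A(X)$ it follows from part (a) of the next corollary, whose proof uses only Sections 2 and 3.

## 5. Counting the spheres

The same lemmas recover [Bo, Proposition 4.7] and [FS, Corollary 1.6].

**Corollary.**

(a) *If $X$ is extraspecial of exponent $p$ and order $p^{2n+1}$, then $\mathcal A_{\ge2}(X)$ is homotopy equivalent to a wedge of $p^{n^2}$ spheres of dimension $n-1$. It is discrete if $n=1$ and connected if $n\ge2$.*

(b) *If $P$ is a noncyclic $p$-group, then $\mathcal A_{\ge2}(P)$ is homotopy equivalent to a wedge of spheres. For $n\ge1$, the number of spheres of dimension $n-1$ is*
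$$p^{n^2}\cdot\#\{X\in\mathcal E(P):|X|=p^{2n+1}\}.$$

*Proof.* (a) Apply Sections 2 and 3 with $P=X$, noting that $X\in\mathcal X(X)$. The subgroup $N$ is not central, so $|X:M|=p$. The sets $F\setminus Z$, for $F\in\mathcal F(X)$, partition $X\setminus M$. Hence
$$|\mathcal F(X)|=\frac{p^{2n+1}-p^{2n}}{p^2-p}=p^{2n-1}.$$
By Lemma 3(b) and (2), each $C_X(NF)$ equals $Z$ if $n=1$, and is extraspecial of exponent $p$ and order $p^{2n-1}$ if $n\ge2$. Starting from $\mathcal A(Z)=S^{-1}$, Lemma 2 and induction on $n$ give
$$p^{2n-1}\cdot p^{(n-1)^2}=p^{n^2}$$
spheres of dimension $n-1$. In particular, the poset is connected if $n\ge2$. If $n=1$, all its members have order $p^2$, so it is discrete.

(b) Combine (a) with the Theorem. ∎
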